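\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}

\newcommand{\bk}{\Bbbk}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}

\begin{document}

\title[Overdetermined MinRank systems]
{Overdetermined MinRank systems: antichains, Hilbert functions, and degree of regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ideal of $(r+1)$-minors of a general $m\times n$ matrix of linear forms in
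$K<(m-r)(n-r)$ variables. The known formula for its degree of regularity, due to
Faug\`ere, Safey El Din and Spaenlehauer, rests on an unproved variant of Fr\"oberg's
conjecture. We show unconditionally, in every characteristic, that this degree is asymptotic to
$Kr^2/(\sqrt{m(n-r)}+\sqrt{n(m-r)})^2$ when $mn/r\ll K\ll mn$ and $r/\min(m,n)$ is bounded
away from one. For larger $K$ the same expression locates a sharp drop of the normalized
Hilbert function from one to zero. The proofs compare the Hilbert function with the distribution of
the largest antichain in a random subset of a grid. We obtain the same results for symmetric minors
and for Pfaffians.
\end{abstract}

\maketitle

\section{Introduction}
The MinRank problem asks for the points at which a matrix of linear forms has small rank. It
underlies decoding in the rank metric and the security of several signature schemes
\cite{FSS13,BG25}, and it appears in quantum information theory as the problem of certifying that a
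subspace is entangled \cite{JLV22,DJL24}. The cost of solving it by linear algebra on the minors is
governed by the degree of regularity of a determinantal ideal. In this paper we find the asymptotics of this
degree for general, strongly overdetermined instances.

Let $\bk$ be an infinite field, let $1\le r<n\le m$, and let $T=\bk[y_1,\dots,y_K]$. For an $m\times n$
matrix $M$ of linear forms in $T$, we write $I(M)$ for the ideal generated by its
$(r+1)$-minors. Set
\[
H(s)=\min_M\,\dim\,(T/I(M))_s,\qquad \rho(s)=\frac{H(s)}{\dim T_s}.
\]
For each $s$ the minimum is attained by a general $M$. The \emph{degree of regularity} $D$ is the least $s$ with
$H(s)=0$. It is finite exactly when $K\le (m-r)(n-r)$.

Faug\`ere, Safey El Din and Spaenlehauer \cite{FSS10,FSS13} computed $H$ for
$K\ge(m-r)(n-r)$; in the case of equality one has $D=r(n-r)+1$. In the overdetermined case
$K<(m-r)(n-r)$, the one used in cryptography, they obtained a formula for the Hilbert series under the
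assumption of a variant of Fr\"oberg's conjecture \cite{Fr85}. The recent analysis of the Support-Minors system
\cite{BG25} depends on a similar assumption. Two upper bounds are available without it.
Passing to a submatrix gives $D\le r\lceil K/(m-r)\rceil+1$, and a criterion of Derksen, Johnston and Lovitz
\cite{DJL24} gives $D=O(r^2)$ when $K/mn$ is bounded away from one (see Lemma \ref{lem:crude}).
Neither has the correct order of magnitude in general.

To state the answer, we introduce the number
\begin{equation}\label{eq:theta}
\theta=\theta(m,n,r)=\frac{r^2}{\bigl(\sqrt{m(n-r)}+\sqrt{n(m-r)}\bigr)^2}.
\end{equation}
For square matrices $\theta=r^2/(4n(n-r))$, and for $r=o(n)$ one has $\theta\sim r^2/(4mn)$.

\begin{theoremA}\label{thm:A}
For every $\ve\in(0,1)$ there is a constant $C$ such that
\[
(1-\ve)\theta K\le D\le\max\bigl((1+\ve)\theta K,\ Cr\bigr)
\]
whenever $C\le r\le(1-\ve)n$ and $K\le mn/C$. In particular, $D\sim\theta K$ if $K/mn\to0$,
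$rK/mn\to\infty$, and $r/n$ stays bounded away from one.
\end{theoremA}

There is no restriction on the ratio $m/n$ or on the characteristic. We deduce Theorem \ref{thm:A} from
a description of the Hilbert function, which does not require $K$ to be small.

\begin{theoremA}\label{thm:B}
For every $\ve\in(0,1)$ there are constants $c,C>0$ such that the following holds for
$C\le r\le(1-\ve)n$ and $K\le mn$:
\begin{enumerate}[label=(\alph*)]
\item if $s\le(1-\ve)\theta K$, then $\rho(s)\ge1-e^{-cr}$;
\item if $s\ge\max((1+\ve)\theta K,\,Cr)$, then $\rho(s)\le e^{-cr^2}$.
\end{enumerate}
\end{theoremA}

It also follows that $D$ has order $r+r^2K/mn$ as long as it is finite and $K/mn$ is bounded away from one
(Corollary \ref{cor:order}).

The number $\theta$ comes from probability. Let $P=[m]\times[n]$ be the grid with the product order, and let
$\Pi_z\subset P$ contain each point independently with probability $z$. By a theorem of
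Sepp\"al\"ainen \cite{Se97}, the largest antichain in $\Pi_z$ reaches size $r$ when $z/(1-z)$ is close to $\theta$.
Our third result ties such antichains to the Hilbert function by two inequalities, valid for all $m,n,r$.
We call a colored set \emph{rainbow} if its elements have distinct colors.

\begin{theoremA}\label{thm:C}
\begin{enumerate}[label=(\alph*)]
\item For $K\le mn$ and $0<z<1$,
\[
(1-z)^K\sum_{s\ge0}H(s)z^s\ \ge\ \bP(\Pi_z\text{ has no antichain of size }r+1).
\]
\item Let $s\ge1$ and $z=s/(K+s-1)$. Color the points of $\Pi_z$ independently and uniformly with $s$ colors. Then
\[
\rho(s)\ \le\ \bP(\Pi_z\text{ has no rainbow antichain of size }r+1).
\]
\end{enumerate}
\end{theoremA}

Part (a) is a short consequence of Sturmfels' description of determinantal rings by the RSK correspondence
\cite{St90}. Part (b) is the main step. We fill the matrix at random from a list of $K+s-1$ linear forms whose
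squarefree products form a basis of $T_s$, and we degenerate each minor to its antidiagonal term. The resulting bound on
$\rho(s)$ is so small that, by the theorem of Eakin and Sathaye \cite{ES76}, removing a small fraction of the variables
makes it zero.

The method also covers the two other classical families of determinantal ideals.

\begin{theoremA}\label{thm:D}
Theorems \ref{thm:A} and \ref{thm:B} hold, with $m=n$ and the same $\theta$, for the $(r+1)$-minors of a general
symmetric matrix and, for even $r$, for the $(r+2)$-Pfaffians of a general alternating matrix. In Theorem
\ref{thm:B} one takes $K\le\binom{n+1}2$ and $K\le\binom n2$, respectively.
\end{theoremA}

Our results are asymptotic. We do not prove the exact Hilbert series conjectured in \cite{FSS13}, and when $K$ is a fixed
positive fraction of $mn$ we determine $D$ only up to a constant factor.

Section \ref{sec:prelim} recalls the necessary facts on Hilbert functions, the RSK correspondence, and random
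antichains. The two tail estimates that we need are proved in Section \ref{sec:anti}. Section \ref{sec:hilb} contains the
proofs of Theorems \ref{thm:C} and \ref{thm:B}, and Section \ref{sec:reg} that of Theorem \ref{thm:A}. Symmetric and
alternating matrices are treated in Section \ref{sec:sym}.

\section{Preliminaries}\label{sec:prelim}
We write $[k]=\{1,\dots,k\}$ and $\om(z)=z/(1-z)$, with $\om(1)=\infty$. When the number of variables
matters, we write $H_K$ and $\rho_K$. Formula \eqref{eq:theta} can be rewritten as
\begin{equation}\label{eq:theta2}
\theta=\frac{r^2}{mn}\Bigl(\sqrt{1-r/m}+\sqrt{1-r/n}\Bigr)^{-2}.
\end{equation}
Hence, for $r\le(1-\ve)n$,
\begin{equation}\label{eq:thetabounds}
\frac{r^2}{4mn}\le\theta\le\frac{r^2}{4\ve mn}\le\frac1{4\ve}.
\end{equation}

\subsection{Graded algebras}
We begin with two standard lemmas.

\begin{lem}\label{lem:mono}
The function $\rho$ is nonincreasing.
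\end{lem}
\begin{proof}
Take $M$ attaining both $H(s)$ and $H(s+1)$, and let $\Delta_s$ be the set of exponent vectors of degree $s$
monomials outside an initial ideal of $I(M)$. If $\mu\in\Delta_{s+1}$ and $\mu_i>0$, then lowering $\mu_i$ by one
gives an element of $\Delta_s$. Therefore
\[
(s+1)|\Delta_{s+1}|=\sum_{\mu\in\Delta_{s+1}}\sum_i\mu_i\le\sum_{\nu\in\Delta_s}\sum_i(\nu_i+1)=(s+K)|\Delta_s|.
\]
It remains to note that $\dim T_{s+1}/\dim T_s=(s+K)/(s+1)$.
\end{proof}

The basis in the next lemma is dual to the points of a star configuration (see, e.g., \cite{GHM13}).

\begin{lem}\label{lem:star}
Let $N=K+s-1$ and let $\ell_1,\dots,\ell_N\in T_1$ be such that any $K$ of them are linearly independent.
Then the products $\ell_U=\prod_{u\in U}\ell_u$, where $U\subset[N]$ and $|U|=s$, form a basis of $T_s$.
\end{lem}
\begin{proof}
The $K-1$ forms $\ell_u$, $u\notin U$, vanish at a single point of the projective space, and no $\ell_u$ with
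$u\in U$ vanishes there. Thus $\ell_U$ is the only one of our products that is nonzero at this point. The products are
therefore independent, and their number is $\binom Ns=\dim T_s$.
\end{proof}

We use the theorem of Eakin and Sathaye in its graded form; see \cite{Ca05} for a short proof.

\begin{thm}[\cite{ES76}]\label{thm:ES}
Let $A$ be a standard graded algebra over an infinite field and let $s,h\ge1$. If $\dim A_s<\binom{s+h}{s}$, then there are
$f_1,\dots,f_h\in A_1$ such that $(A/(f_1,\dots,f_h))_s=0$.
\end{thm}

\begin{cor}\label{cor:ES}
If $H_{K+h}(s)<\binom{s+h}{s}$, then $H_K(s)=0$. In particular, $H_K(s)=0$ if
$\rho_{K+h}(s)<(1+K/h)^{-s}$.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:ES} to the quotient defined by a general matrix in $K+h$ variables. After enlarging the span of the
$f_i$ if necessary, we may assume that they are independent. Reducing the matrix modulo the $f_i$ gives a matrix $M$ in
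$K$ variables with $I(M)_s=T_s$. The second claim follows from
\[
\binom{K+h+s-1}{s}\Big/\binom{h+s}{s}=\prod_{i=1}^s\frac{K+h-1+i}{h+i}\le\Bigl(1+\frac Kh\Bigr)^s.\qedhere
\]
\end{proof}

\subsection{The RSK correspondence}
An antichain in $P=[m]\times[n]$ is a set of points $(i_1,j_1),\dots,(i_t,j_t)$ with $i_1<\dots<i_t$ and
$j_1>\dots>j_t$. The width $w(Q)$ of a subset $Q\subset P$ is the largest size of an antichain in $Q$.

Let $X$ be an $m\times n$ matrix of independent variables and let $R=\bk[X]/I(X)$. By the straightening law, $R_s$ has
a basis labeled by pairs of semistandard tableaux, on the alphabets $[m]$ and $[n]$, whose common shape has $s$ boxes and at most
$r$ rows. The RSK correspondence \cite{Kn70} identifies pairs of tableaux of equal shape with $m\times n$ matrices over
$\bZ_{\ge0}$. The number of boxes is the sum of the entries, and the number of rows is the width of the support; the latter
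is the simplest case of Greene's theorem \cite{G74}. This gives the following statement, valid over any field (see also
\cite{BCRV22}).

\begin{thm}[\cite{St90}]\label{thm:RSK}
The dimension of $R_s$ is the number of $m\times n$ matrices over $\bZ_{\ge0}$ with sum of entries $s$ whose support has
width at most $r$.
\end{thm}

As in \cite{J00}, one can give this a probabilistic form.

\begin{cor}\label{cor:RSK}
For $0<z<1$ one has $(1-z)^{mn}\sum_s z^s\dim R_s=\bP(w(\Pi_z)\le r)$.
\end{cor}
\begin{proof}
Consider a random matrix with independent entries, each equal to $k\ge0$ with probability $(1-z)z^k$. A given matrix with sum
$s$ occurs with probability $(1-z)^{mn}z^s$, and the support is distributed as $\Pi_z$.
\end{proof}

\subsection{The law of large numbers}
We need one result on the typical width of $\Pi_z$.

\begin{thm}[\cite{Se97}, see also \cite{BEGG16}]\label{thm:Sep}
Fix $x,y>0$ and $0<z<1$, and consider $\Pi_z$ in the $\lfloor xj\rfloor\times\lfloor yj\rfloor$ grid. As $j\to\infty$,
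the ratio $\bE\,w(\Pi_z)/j$ tends to a limit $\Psi_z(x,y)$. If $z<\min(x/y,y/x)$, then
\[
\Psi_z(x,y)=\frac{2\sqrt{zxy}-z(x+y)}{1-z}.
\]
\end{thm}

For $x,y>1$, define $p=p(x,y)\in(0,1)$ by
\[
1/\sqrt p=\sqrt{xy}+\sqrt{(x-1)(y-1)}.
\]

\begin{lem}\label{lem:p}
One has $p<1/(xy)<\min(x/y,y/x)$, $\Psi_p(x,y)=1$, and $\Psi_z(x,y)>1$ for $z>p$. If $x=m/r$ and $y=n/r$, then
$\om(p)=\theta$.
\end{lem}
\begin{proof}
The inequalities for $p$ are clear. For $z=q^2<\min(x/y,y/x)$,
\[
(1-z)\bigl(1-\Psi_z(x,y)\bigr)=(x+y-1)q^2-2\sqrt{xy}\,q+1.
\]
This quadratic polynomial has two distinct roots, the smaller being $\sqrt p$. Hence $\Psi_p=1$ and $\Psi_z>1$ for $z$ slightly larger
than $p$. Since $\Psi_z$ is nondecreasing in $z$, the same holds for all $z>p$. Finally,
$1/p-1=(\sqrt{x(y-1)}+\sqrt{y(x-1)})^2$.
\end{proof}

From now on $p$ without arguments stands for $p(m/r,n/r)$.

\section{Antichains}\label{sec:anti}
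In this section we estimate the probability that $w(\Pi_z)$ falls on the wrong side of $r$. The estimates have to be uniform
in $m/r$ and $n/r$, so we give complete proofs.

\subsection{Below the threshold}
The following lemma is the stationary coupling of \cite{Se97,BEGG16}.

\begin{lem}\label{lem:stat}
Let $\al,\be\in(0,1)$ satisfy $\om(\al)\om(\be)=z$. On a suitable probability space one has $w(\Pi_z)\le B_1+B_2$, where
$B_1$ and $B_2$ are binomial with parameters $(m,\al)$ and $(n,\be)$. They are not claimed to be independent.
\end{lem}
\begin{proof}
Reverse the order of the columns, and let $\xi_{ij}$ be the indicator of the event $(i,j)\in\Pi_z$. Then $w(\Pi_z)$ is the value at $(m,n)$ of the
solution of
\[
G(i,j)=\max\bigl(G(i-1,j),\ G(i,j-1),\ G(i-1,j-1)+\xi_{ij}\bigr)
\]
that vanishes on the two axes. We use other boundary values instead: $G(0,0)=0$, and the increments along the first and second
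axes are independent Bernoulli variables with parameters $\al$ and $\be$, independent of $\Pi_z$. This can only increase $G$.

Consider the unit square with corners $(i-1,j-1)$ and $(i,j)$. Let $(u,v)$ be the increments of $G$ in the two directions
along the sides leaving $(i-1,j-1)$, and let $(u',v')$ be those along the sides entering $(i,j)$. The recursion gives
\[
(1,1)\mapsto(0,0),\quad(1,0)\mapsto(1,0),\quad(0,1)\mapsto(0,1),\quad(0,0)\mapsto(\xi_{ij},\xi_{ij}).
\]
Since $\al\be=z(1-\al)(1-\be)$, this map preserves the product of the two Bernoulli laws. Add the squares one at a time, each
after its two predecessors. By induction, the increments along the outer boundary of the region filled so far remain independent with the
same laws. In particular, $B_1=G(m,n)-G(0,n)$ and $B_2=G(0,n)$ have the required distributions.
\end{proof}

\begin{prop}\label{prop:below}
For $\ve,\delta\in(0,1)$ there is $c>0$ such that $\bP(w(\Pi_z)>r)\le2e^{-cr}$ whenever $r\le(1-\ve)n$ and
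$0<z\le(1-\delta)p$.
\end{prop}
\begin{proof}
Put $q=\sqrt p$ and
\[
\al_0=\frac{q(\sqrt{mn}-qm)}{m(1-q^2)},\qquad \be_0=\frac{q(\sqrt{mn}-qn)}{n(1-q^2)}.
\]
By Lemma \ref{lem:p}, these numbers are positive and $m\al_0+n\be_0=r$. In particular, $\al_0,\be_0\le1-\ve$. Moreover,
\[
\om(\al_0)=q\,\frac{\sqrt n-q\sqrt m}{\sqrt m-q\sqrt n},\qquad \om(\be_0)=q\,\frac{\sqrt m-q\sqrt n}{\sqrt n-q\sqrt m},
\]
so that $\om(\al_0)\om(\be_0)=p$. Let $\la=\sqrt{z/p}\le1-\delta/2$ and define $\al,\be$ by $\om(\al)=\la\om(\al_0)$ and
$\om(\be)=\la\om(\be_0)$. Then
\begin{equation}\label{eq:alpha}
1-\frac{\al}{\al_0}=\frac{(1-\la)(1-\al_0)}{1-(1-\la)\al_0}\ge\frac{\ve\delta}2,
\end{equation}
and similarly for $\be$. Thus in Lemma \ref{lem:stat} we have $\bE B_1+\bE B_2\le(1-\ve\delta/2)r$. If $w(\Pi_z)>r$, then one of the
$B_i$ exceeds its mean by at least $\ve\delta r/4$. Both means are at most $r$, and Chernoff's bound completes the proof.
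\end{proof}

\subsection{Above the threshold}
On the other side the exponent is quadratic in $r$. For increasing subsequences this phenomenon is known from \cite{DZ99}. We
obtain it from the existence of many disjoint strips, a device that goes back to first passage percolation \cite{Ke86}.

\begin{lem}\label{lem:strips}
For every $\ve\in(0,1)$ there are $\gamma\in(0,1)$ and $r_0$ with the following property. If $r_0\le r\le(1-\ve)\min(m,n)$ and
$\om(z)\ge(1+\ve)\theta$, then there are at least $\gamma r$ pairwise disjoint subsets $Q_i\subset P$ such that
\[
\bP\bigl(w(\Pi_z\cap Q_i)<(1+\gamma)r\bigr)\le e^{-\gamma r}\quad\text{for all }i.
\]
\end{lem}
\begin{proof}
First suppose that $m,n\le Br$ for a fixed number $B$. The point $(m/r,n/r)$ then lies in the compact set
$[(1-\ve)^{-1},B]^2$. It suffices to find $\gamma$ and $r_0$ that work when it lies in a neighborhood of a given point $(x,y)$
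of this set.

Define $z_0$ by $\om(z_0)=(1+\ve/2)\,\om(p(x,y))$. By Theorem \ref{thm:Sep} and Lemma \ref{lem:p}, there are
$\eta\in(0,1/20)$ and an integer $j$ such that the expected width of $\Pi_{z_0}$ in a $u\times v$ grid is at least $(1+6\eta)j$, where
$u=\lfloor xj\rfloor$ and $v=\lfloor yj\rfloor$. If $(m/r,n/r)$ is close enough to $(x,y)$, then $z\ge z_0$,
$m\ge(1-\eta)xr$ and $n\ge(1-\eta)yr$. Hence $P$ contains the rectangle $[gu]\times[gv]$, where
$g=\lfloor(1-\eta)r/j\rfloor$. We divide it into $u\times v$ blocks labeled by $(k,l)\in[g]^2$.

For $1\le i\le\eta g$, let $Q_i$ be the union of the blocks with $k+l=g+1-i$. There are $g-i\ge(1-\eta)g$ such blocks, and points
in different blocks of $Q_i$ are incomparable. So $w(\Pi_z\cap Q_i)$ is a sum of at most $r$ independent variables with values in
$[0,u]$. For large $r$ its expectation is at least
\[
(1-\eta)g\,(1+6\eta)j\ge(1+2\eta)r.
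\]
By Hoeffding's inequality, it is less than $(1+\eta)r$ with probability at most $\exp(-2\eta^2r/u^2)$. This proves the lemma
for $m,n\le Br$.

In the general case we merge rows and columns. Fix $B\ge6$ such that
\[
3/B\le1-\ve,\qquad (1+\ve/2)\,\frac{(1+3/B)^2}{1-3/B}\le1+\ve.
\]
Put $a=\lceil m/(Br)\rceil$, $b=\lceil n/(Br)\rceil$, $m'=\lfloor m/a\rfloor$ and $n'=\lfloor n/b\rfloor$. Then $m'\le Br$, and either
$a=1$ and $m'=m$, or $m'\ge Br/3$. In both cases
\[
r\le(1-\ve)m',\qquad 1-\frac r{m'}\ge\Bigl(1-\frac3B\Bigr)\Bigl(1-\frac rm\Bigr),\qquad \frac m{m'}\le a\Bigl(1+\frac3B\Bigr).
\]
The same holds for $n'$. By \eqref{eq:theta2} and the choice of $B$,
\[
(1+\ve/2)\,\theta(m',n',r)\le(1+\ve)\,ab\,\theta.
\]
Divide $[am']\times[bn']$ into $a\times b$ cells and mark those that meet $\Pi_z$. The marked cells form a copy of $\Pi_{z'}$ in the
$m'\times n'$ grid, where
\[
\om(z')=(1+\om(z))^{ab}-1\ge ab\,\om(z)\ge(1+\ve/2)\,\theta(m',n',r).
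\]
The first part, with $\ve/2$ in place of $\ve$, applies to this grid. Choosing one point of $\Pi_z$ in each cell of a marked antichain
gives an antichain of the same size in $P$. Hence the preimages of the sets $Q_i$ have the required property.
\end{proof}

\begin{prop}\label{prop:above}
For every $\ve\in(0,1)$ there are $c,C>0$ with the following property. Let $C\le r\le(1-\ve)n$, $\om(z)\ge(1+\ve)\theta$ and
$s\ge Cr$. If the points of $\Pi_z$ are colored independently and uniformly with $s$ colors, then
\[
\bP(\Pi_z\text{ has no rainbow antichain of size }r+1)\le e^{-cr^2}.
\]
\end{prop}
\begin{proof}
Take $\gamma$ and $Q_i$ from Lemma \ref{lem:strips}, and let $t=\lceil(1+\gamma)r\rceil\le2r$. Condition on $\Pi_z$ and suppose that
$\Pi_z\cap Q_i$ contains an antichain of size $t$. Fix one, and reveal its colors one at a time. At each step the conditional probability of
repeating an earlier color is at most $t/s\le2/C$. If at most $r$ colors appear, then at least $\gamma r$ steps are repetitions. The
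probability of this is at most $2^{t}(2/C)^{\gamma r}$, which is less than $e^{-\gamma r}$ for large $C$.

Thus $\Pi_z\cap Q_i$ has no rainbow antichain of size $r+1$ with probability at most $2e^{-\gamma r}\le e^{-\gamma r/2}$. These events are
independent, since the $Q_i$ are disjoint. We may take $c=\gamma^2/2$.
\end{proof}

\section{Hilbert functions}\label{sec:hilb}

\subsection{Comparison with random sets}
We prove the two parts of Theorem \ref{thm:C} separately.

\begin{proof}[Proof of Theorem \ref{thm:C}(a)]
Fix $s$ and choose $M$ that attains $H(0),\dots,H(s)$ and whose entries span $T_1$. The latter is possible since $K\le mn$. The
substitution $X\mapsto M$ identifies $T/I(M)$ with $R/(f_1,\dots,f_h)$, where the $f_i$ are $h=mn-K$ linear forms. By Nakayama's lemma,
homogeneous lifts of a basis of this quotient generate $R$ as a module over $\bk[f_1,\dots,f_h]$. Hence $\dim R_s$ is at most the
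coefficient of $z^s$ in $(1-z)^{-h}\sum_jH(j)z^j$. This holds for every $s$, so
\[
\sum_sz^s\dim R_s\le(1-z)^{K-mn}\sum_sH(s)z^s
\]
for $0<z<1$. Now apply Corollary \ref{cor:RSK}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(b)]
Let $N=K+s-1$. Since $\bk$ is infinite, there are forms $\ell_1,\dots,\ell_N$ as in Lemma \ref{lem:star}. For a map
$\chi\colon P\to[N]$, let $J_\chi\subset T$ be the ideal generated by the products $\prod_{e\in E}\ell_{\chi(e)}$, where $E$ runs over the
antichains of size $r+1$ in $P$. We claim that
\begin{equation}\label{eq:degen}
H(s)\le\dim(T/J_\chi)_s.
\end{equation}

For $\tau\in\bk$, let $M_\tau$ be the matrix with entries $\tau^{ij}\ell_{\chi(i,j)}$. In its minor on the rows $i_0<\dots<i_r$ and columns
$j_0<\dots<j_r$, the term of a permutation $\sigma$ contains $\tau$ to the power $\sum_ki_kj_{\sigma(k)}$. By the rearrangement
inequality, this exponent is minimal for the order-reversing permutation and for no other. Divide each minor by its minimal power of $\tau$.
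We obtain forms depending polynomially on $\tau$, which generate $I(M_\tau)$ for $\tau\ne0$ and $J_\chi$ for $\tau=0$. By
semicontinuity of rank, $\dim I(M_\tau)_s\ge\dim(J_\chi)_s$ for all but finitely many $\tau$. This proves \eqref{eq:degen}.

Call an $s$-element set $U\subset[N]$ \emph{good} if $\chi^{-1}(U)$ contains an antichain of size $r+1$ on which $\chi$ is injective. In that case
the corresponding generator of $J_\chi$ divides $\ell_U$. By Lemma \ref{lem:star} and \eqref{eq:degen}, $H(s)$ is at most the number of sets
$U$ that are not good.

Now choose the values of $\chi$ independently and uniformly. For a fixed $U$, the set $\chi^{-1}(U)$ is distributed as $\Pi_z$ with $z=s/N$.
Given this set, the values of $\chi$ on it are independent and uniform in $U$. Therefore the probability that $U$ is not good is the
probability in the statement. There are $\dim T_s$ sets $U$, and taking the expectation over $\chi$ gives the claim.
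\end{proof}

\subsection{The threshold}
It remains to combine these inequalities with Section \ref{sec:anti}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
In part (b), the number $z=s/(K+s-1)$ satisfies $\om(z)\ge s/K\ge(1+\ve)\theta$. The claim follows from Theorem \ref{thm:C}(b) and
Proposition \ref{prop:above}.

In part (a) we may assume that $s>r$, since otherwise $\rho(s)=1$. In particular, $\theta K>r$. Define $z$ by
$\om(z)=(1-\ve/2)\theta$. Since $\om(p)=\theta$ and $p<r^2/(mn)\le1-\ve$, we have
\[
1-\frac zp=\frac{\ve(1-p)}{2-\ve p}\ge\frac{\ve^2}2.
\]
Let $Z$ be the sum of $K$ independent variables, each equal to $k\ge0$ with probability $(1-z)z^k$. Then
$\bP(Z=j)=(1-z)^Kz^j\dim T_j$, so the left-hand side in Theorem \ref{thm:C}(a) equals $\bE\rho(Z)$. By Proposition \ref{prop:below},
$\bE\rho(Z)\ge1-2e^{-c_1r}$ with $c_1=c_1(\ve)>0$. Lemma \ref{lem:mono} now gives
\[
\rho(s)\ge\bE\rho(Z)-\bP(Z<s)\ge1-2e^{-c_1r}-\bP(Z<s).
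\]

The summands of $Z$ are nonnegative, with mean $\om=\om(z)$ and second moment $\om(1+2\om)$. The inequality
$e^{-x}\le1-x+x^2/2$ for $x\ge0$ yields the usual lower tail bound
\[
\bP(Z\le K\om-t)\le\exp\Bigl(-\frac{t^2}{2K\om(1+2\om)}\Bigr),\qquad t>0.
\]
We take $t=\ve\theta K/2$, so that $s\le K\om-t$. Since $\om\le\theta\le1/(4\ve)$, we get
$\bP(Z<s)\le e^{-c_2\theta K}\le e^{-c_2r}$ with $c_2=c_2(\ve)>0$. This proves (a) for large $r$.
\end{proof}

\section{Degree of regularity}\label{sec:reg}

\subsection{Strongly overdetermined systems}
When $K/mn$ is small, the degree $\theta K$ is small compared with the exponent $r^2$ in Theorem \ref{thm:B}(b). This is what
Corollary \ref{cor:ES} requires.

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Theorem \ref{thm:B}(a), $H(s)>0$ for all $s\le(1-\ve)\theta K$, which gives the lower bound.

For the upper bound, put $\delta=\ve/4$ and let $c_1,C_1$ be the constants of Theorem \ref{thm:B} for $\delta$. Let
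\[
h=\lceil\delta K\rceil\le K,\qquad s=\bigl\lceil\max\bigl((1+\delta)\theta(K+h),\ C_1r\bigr)\bigr\rceil.
\]
If $C\ge\max(C_1,2)$, Theorem \ref{thm:B}(b) applies with $K+h$ variables and gives $\rho_{K+h}(s)\le e^{-c_1r^2}$. On the other hand,
\eqref{eq:thetabounds} and the assumptions $K\le mn/C$ and $r\ge C$ imply
\[
s\le4\theta K+C_1r+1\le(\ve^{-1}+C_1+1)\,r^2/C.
\]
For large $C$ we therefore have
\[
(1+K/h)^s\le(1+1/\delta)^s<e^{c_1r^2}.
\]
By Corollary \ref{cor:ES}, $H_K(s)=0$, that is, $D\le s$.

Finally, $(1+\delta)^2\le1+3\ve/4$ and $\theta\le1/(4\ve)$, so that
\[
s\le\max\bigl((1+3\ve/4)\theta K+\ve^{-1},\ C_1r\bigr)+1.
\]
Considering the cases $\theta K\ge r$ and $\theta K<r$ separately, we see that this is at most $\max((1+\ve)\theta K,Cr)$ for large $C$.
The last assertion of the theorem follows because $\theta K/r\ge rK/(4mn)$.
\end{proof}

\subsection{The remaining range}
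For larger $K$ we apply Theorem \ref{thm:ES} to the ring $R$ itself. This is the criterion of \cite{DJL24}; we only make the resulting bound
explicit.

\begin{lem}\label{lem:crude}
If $K\le(m-r)(n-r)$, then $D\le30r^2mn/(mn-K)+1$.
\end{lem}
\begin{proof}
Put $h=mn-K$ and $s=\lfloor30r^2mn/h\rfloor+1$. Setting variables to zero shows that $D$ is nondecreasing in $K$, so
$D\le r(n-r)+1$ by \cite{FSS13}. We may thus assume that $s\le rn$. A semistandard tableau is determined by the contents of its rows.
Hence
\[
\dim R_s\le\binom{mr+s-1}{s}\binom{nr+s-1}{s}\le\Bigl(\frac{4e^2r^2mn}{s^2}\Bigr)^s<\Bigl(\frac hs\Bigr)^s\le\binom{s+h}{s}.
\]
Since $H_{mn}(s)\le\dim R_s$, Corollary \ref{cor:ES} gives $H_K(s)=0$.
\end{proof}

\begin{cor}\label{cor:order}
For every $\ve\in(0,1)$ there is a constant $C'$ such that
\[
\frac1{C'}\Bigl(r+\frac{r^2K}{mn}\Bigr)\le D\le C'\Bigl(r+\frac{r^2K}{mn}\Bigr)
\]
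whenever $C'\le r\le(1-\ve)n$, $K\le(m-r)(n-r)$ and $K\le(1-\ve)mn$.
\end{cor}
\begin{proof}
The lower bound follows from $D>r$, Theorem \ref{thm:B}(a) and \eqref{eq:thetabounds}. For the upper bound, let $C$ be as in Theorem
\ref{thm:A}. We use that theorem and \eqref{eq:thetabounds} if $K\le mn/C$, and Lemma \ref{lem:crude} otherwise.
\end{proof}

\subsection{Examples and remarks}
\begin{example}
Let $m=n=2r$ and $n\ll K\ll n^2$. Then $D\sim K/8$, while the bound obtained from a submatrix is asymptotic to $K$.
\end{example}

\begin{example}
Let $m=n$, $r\sim n^{1/2}$ and $K\sim n^{7/4}$. Then $D\sim n^{3/4}/4$. The submatrix bound has order $n^{5/4}$, and the bound of
Lemma \ref{lem:crude} has order $n$.
\end{example}

\begin{rem}
The assumption $K=o(mn)$ cannot be dropped from the relation $D\sim\theta K$. For $m=n=2r$ and $K=r^2$ one has $D=r^2+1$ and
$\theta K=r^2/8$. By Theorem \ref{thm:B}, the function $\rho$ becomes exponentially small soon after $s=r^2/8$, but it stays positive up to
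$s=r^2$.
\end{rem}

\section{Symmetric and alternating matrices}\label{sec:sym}
In this section $m=n$, so that $\theta=r^2/(4n(n-r))$ and $\sqrt p=r/(2n-r)$. We define $H$, $\rho$ and $D$ as before, taking
the minimum over symmetric or over alternating matrices, respectively.

We label the independent entries of a generic matrix by a triangle $P'\subset[n]^2$. In the symmetric case the entry $x_{ij}$, $i\le j$,
gets the label $(i,n+1-j)$. Thus $P'=\{(i,j):i+j\le n+1\}$, and we set $r'=r$. In the alternating case the entry $x_{ij}$, $i<j$, gets
the label $(i,j)$. Thus $P'=\{(i,j):i<j\}$, and we set $r'=r/2$.

\begin{thm}[\cite{Co94,HT92}]\label{thm:GB}
In both cases there is a term order for which the $(r+1)$-minors, respectively the $(r+2)$-Pfaffians, form a Gr\"obner basis. The initial
ideal is generated by the products of variables over the antichains of size $r'+1$ in $P'$.
\end{thm}

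\begin{proof}[Proof of Theorem \ref{thm:D}]
Counting the monomials outside the initial ideal gives Theorem \ref{thm:RSK} and Corollary \ref{cor:RSK} with $P'$, $|P'|$ and $r'$ in place of
$P$, $mn$ and $r$. Next, choose integer weights on $P'$ for which the initial term of each minor or Pfaffian is its unique term of minimal
weight, and use them in place of the exponents $ij$ in $M_\tau$. With these changes the proof of Theorem \ref{thm:C} shows that both of
its parts hold for antichains of size $r'+1$ in $\Pi_z\cap P'$.

Theorems \ref{thm:B} and \ref{thm:A} were derived from Theorem \ref{thm:C}, Lemma \ref{lem:mono}, Corollary \ref{cor:ES} and Propositions
\ref{prop:below} and \ref{prop:above}. The lemma and the corollary hold with the same proofs. It remains to check the two propositions, for large
$r$, for antichains of size $r'+1$ in $\Pi_z\cap P'$.

Consider the symmetric case. Proposition \ref{prop:below} applies since $P'\subset P$. In the proof of Lemma \ref{lem:strips} we now have
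$a=b$ and $m'=n'$. The compactness argument is only needed on the diagonal $x=y$, so we may take $u=v$. The blocks used there satisfy
$k+l\le g$, hence all points of the sets $Q_i$ satisfy $i+j\le agu\le n$. Thus the $Q_i$ lie in $P'$, and the proof of Proposition
\ref{prop:above} is unchanged.

Consider the alternating case. The triangle $P'$ contains a $k\times k$ square with $k=\lfloor n/2\rfloor$. For large $n$ one has
$r'\le(1-\ve/2)k$ and
\[
(1+\ve/2)\,\theta(k,k,r')=(1+\ve/2)\,\frac{r^2}{8k(2k-r)}\le(1+\ve)\theta.
\]
Proposition \ref{prop:above}, applied to this square with $\ve/2$, gives the estimate above the threshold.

Finally, let $z\le(1-\delta)p$, and define $\al$ and $\al_0$ by $\om(\al)=\sqrt z$ and $\om(\al_0)=\sqrt p$. Then $\al_0=r'/n\le1/2$, and the
identity in \eqref{eq:alpha} gives $\al\le(1-\delta/4)r'/n$. An antichain in $P'$ has the form
$i_1<\dots<i_t<j_t<\dots<j_1$. Put $d=\lceil\delta n/16\rceil$. If $l$ is the largest multiple of $d$ not exceeding $i_t$, then the antichain lies
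in the rectangle $[l+d]\times\{l+1,\dots,n\}$. There are at most $16/\delta+1$ such rectangles, and the two sides of each add up to $n+d$.
We apply Lemma \ref{lem:stat} to each of them with $\be=\al$. For large $n$,
\[
\bE B_1+\bE B_2=(n+d)\al\le(1+\delta/8)(1-\delta/4)r'\le(1-\delta/8)r'.
\]
Chernoff's bound and a union bound give $\bP(w(\Pi_z\cap P')>r')\le e^{-cr}$ for large $r$, with $c=c(\delta)>0$. This completes the proof.
\end{proof}

\begin{thebibliography}{BEGG16}

\bibitem[BG25]{BG25} M. Bardet, A. Gilard, \emph{Computation of the Hilbert series for the Support-Minors modeling of the MinRank problem}, arXiv:2502.12721.

\bibitem[BEGG16]{BEGG16} A.-L. Basdevant, N. Enriquez, L. Gerin, J.-B. Gou\'er\'e, \emph{Discrete Hammersley's lines with sources and sinks}, ALEA 13 (2016), 33--52.

\bibitem[BCRV22]{BCRV22} W. Bruns, A. Conca, C. Raicu, M. Varbaro, \emph{Determinants, Gr\"obner bases and cohomology}, Springer, 2022.

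\bibitem[Ca05]{Ca05} G. Caviglia, \emph{A theorem of Eakin and Sathaye and Green's hyperplane restriction theorem}, arXiv:math/0510397.

\bibitem[Co94]{Co94} A. Conca, \emph{Gr\"obner bases of ideals of minors of a symmetric matrix}, J. Algebra 166 (1994), 406--421.

\bibitem[DJL24]{DJL24} H. Derksen, N. Johnston, B. Lovitz, \emph{$\mathcal X$-arability of mixed quantum states}, arXiv:2409.18948.

\bibitem[DZ99]{DZ99} J.-D. Deuschel, O. Zeitouni, \emph{On increasing subsequences of i.i.d.\ samples}, Combin. Probab. Comput. 8 (1999), 247--263.

\bibitem[ES76]{ES76} P. Eakin, A. Sathaye, \emph{Prestable ideals}, J. Algebra 41 (1976), 439--454.

\bibitem[FSS10]{FSS10} J.-C. Faug\`ere, M. Safey El Din, P.-J. Spaenlehauer, \emph{Computing loci of rank defects of linear matrices using Gr\"obner bases and applications to cryptology}, Proceedings of ISSAC 2010, 257--264.

\bibitem[FSS13]{FSS13} J.-C. Faug\`ere, M. Safey El Din, P.-J. Spaenlehauer, \emph{On the complexity of the generalized MinRank problem}, J. Symbolic Comput. 55 (2013), 30--58.

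\bibitem[Fr85]{Fr85} R. Fr\"oberg, \emph{An inequality for Hilbert series of graded algebras}, Math. Scand. 56 (1985), 117--144.

\bibitem[GHM13]{GHM13} A. V. Geramita, B. Harbourne, J. Migliore, \emph{Star configurations in $\mathbb P^n$}, J. Algebra 376 (2013), 279--299.

\bibitem[G74]{G74} C. Greene, \emph{An extension of Schensted's theorem}, Adv. Math. 14 (1974), 254--265.

\bibitem[HT92]{HT92} J. Herzog, N. V. Trung, \emph{Gr\"obner bases and multiplicity of determinantal and Pfaffian ideals}, Adv. Math. 96 (1992), 1--37.

\bibitem[J00]{J00} K. Johansson, \emph{Shape fluctuations and random matrices}, Comm. Math. Phys. 209 (2000), 437--476.

\bibitem[JLV22]{JLV22} N. Johnston, B. Lovitz, A. Vijayaraghavan, \emph{Complete hierarchy of linear systems for certifying quantum entanglement of subspaces}, Phys. Rev. A 106 (2022), 062443.

\bibitem[Ke86]{Ke86} H. Kesten, \emph{Aspects of first passage percolation}, Lecture Notes in Math. 1180, Springer, 1986, 125--264.

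\bibitem[Kn70]{Kn70} D. E. Knuth, \emph{Permutations, matrices, and generalized Young tableaux}, Pacific J. Math. 34 (1970), 709--727.

\bibitem[Se97]{Se97} T. Sepp\"al\"ainen, \emph{Increasing sequences of independent points on the planar lattice}, Ann. Appl. Probab. 7 (1997), 886--898.

\bibitem[St90]{St90} B. Sturmfels, \emph{Gr\"obner bases and Stanley decompositions of determinantal rings}, Math. Z. 205 (1990), 137--144.

\end{thebibliography}

\end{document}
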